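# Walks on a half-line and the indexing of Weyl group representations

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be an irreducible Weyl group and let $c$ be a family of irreducible representations of $W$. In [L84] Lusztig labels the members of $c$ by certain elements of a set $M(\Gamma)$, built from a finite group $\Gamma=\Gamma_c$. In [L24] he constructs recursively a set $X_\Gamma$ of pairs $(H,K)$ of subgroups of $\Gamma$. Each pair gives an $\mathbf N$-linear combination $\rho_{H,K}$ of labels. The main theorem of that paper ([L24, Theorems 2.5 and 2.7], Theorem 2.3 below) says that these combinations form a basis which is unitriangular with respect to the labels. Consequently $X_\Gamma$ indexes $c$. We give a short proof of this theorem for all the groups $\Gamma$.

In [L24] the theorem is deduced from [L19] and its sequels. The difficulty lies in the classical types, where it concerns a collection $\mathcal F_D$ of subspaces of a vector space over $\mathbf Z/2$. The argument of [L19, §1] has the following steps:

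- describe the subspaces by systems of intervals;
- attach a vector $\epsilon$ to each system and prove that $\epsilon$ is injective;
- study an integer valued function $u$ case by case, and show that a graph on $u^{-1}(0)$ is connected;
- deduce a spanning statement and compare dimensions.

Triangularity takes a further argument.

We replace all of this by one induction (Proposition 1.3). Every vector is lifted to a walk on a half-line. The recursion defining $\mathcal F_D$ then inserts a detour of length two, which goes either up or not. So each subspace has a highest walk, and this walk is the leading term of the corresponding basis element. For the symmetric groups, which occur in the exceptional types, Young's rule leaves only eight pairs to examine.

**0.2.** Several ingredients are due to Lusztig. The function $r(r+1)/2 \bmod 2$ appears in his definition of $\epsilon$. The pointwise inequality which gives triangularity is stated, for the depth functions of systems of intervals, in [L23, 1.2(iv)]. The closest work is [L26]. There depth functions are identified with collections of Dyck paths, and a Dyck path is shown to be determined by its image under $r(r+1)/2\bmod 2$; the bijectivity of $\epsilon$ is quoted from the earlier theory. What we add is to start from the lift of an arbitrary vector and to use 1.2(a), which makes that theory unnecessary.

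Induction by removing peaks of paths is familiar from [LS81], and our injectivity proof is the usual diamond argument [N42]. Full expansions of the $\rho_{H,K}$ for symmetric groups are in [L19, §3]. Young's rule is applied to the pairs with trivial $H$ in [L24, §6].

**0.3.** The proof occupies §1 and §2. It quotes no result other than Young's rule.

In §3, which the proof does not use, we pass to symbols and discuss, for classical types, the comparison with $J$-induction made in [L24, 4.9, 6.5]. For exceptional types that comparison is read off in [L24] from the tables of [L84], and we do not redo it. References to [L24] are to the version of April 2023.

**0.4.** *Notation.* We put $\mathbf F=\mathbf Z/2$ and $[a,b]=\{i\in\mathbf Z;\ a\le i\le b\}$. The centralizer of $g$ in a group $K$ is written $Z_K(g)$.

## 1. Vectors and walks

**1.1.** For $D\ge0$ let $V_D$ be the space of sequences $x=(x_0,\dots,x_{D+1})$ in $\mathbf F$ with $x_0=x_{D+1}=0$. Its standard basis is $e_1,\dots,e_D$. For $D\ge2$ and $j\in[1,D]$ put
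$$U_j=\{x\in V_D;\ x_{j-1}=x_{j+1}\}.$$
Let $C_j:U_j\to V_{D-2}$ be the map which erases $x_j,x_{j+1}$ (equivalently, $x_{j-1},x_j$). It is linear and onto, with kernel $\mathbf Fe_j$. These are the maps of [L24, 1.2], written in coordinates.

For even $D$ we define a set $\mathcal F_D$ of subspaces of $V_D$. Its members are the zero subspace and, when $D\ge2$, the subspaces $C_j^{-1}(E)$ with $j\in[1,D]$ and $E\in\mathcal F_{D-2}$.

**1.2.** Make $\mathbf N$ into a graph by joining each $r$ to $r+1$ and putting a loop at $0$. Give $r$ the colour $r(r+1)/2\in\mathbf F$. The colours of $0,1,2,\dots$ are
$$0,1,1,0,0,1,1,0,0,\dots$$
Every vertex $r$ has two neighbours, one of each colour, and the larger neighbour is $r+1$.

Hence each $x\in V_D$ is the sequence of colours of a unique walk $\hat x=(\hat x_0,\dots,\hat x_{D+1})$ with $\hat x_0=0$. We call $\hat x$ the *lift* of $x$, and we put
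$${}^0V_D=\{x\in V_D;\ \hat x_{D+1}=0\}.$$
Write $x\preceq y$ if $\hat x_i\le\hat y_i$ for all $i$. This is a partial order on $V_D$.

(a) *Let $y\in V_{D-2}$ and $r=\hat y_{j-1}$. The lifts of the two elements of $C_j^{-1}(y)$ are obtained from $\hat y$ by replacing the term in position $j-1$ by $r,s,r$, where $s$ is one of the two neighbours of $r$.*

Indeed, these two sequences are walks starting at $0$, and they have the required colours.

Let $t_j(y)$ be the element of $C_j^{-1}(y)$ for which $s=r+1$. Say that $x$ has a *peak* at $j\in[1,D]$ if $\hat x_{j-1}=\hat x_{j+1}<\hat x_j$. From (a) we read off:

(b) *An element $x\in U_j$ lies in ${}^0V_D$ if and only if $C_jx\in{}^0V_{D-2}$.*

(c) *If $x\in U_j$ and $C_jx\preceq y$, then $x\preceq t_j(y)$.*

(d) *$x$ has a peak at $j$ if and only if $x\in U_j$ and $x=t_j(C_jx)$.*

**Proposition 1.3.** *Let $D$ be even. Each $E\in\mathcal F_D$ is contained in ${}^0V_D$ and has a greatest element $\max E$ for $\preceq$. The map $\max:\mathcal F_D\to{}^0V_D$ is a bijection.*

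The case $D=0$ is clear, so let $D\ge2$ and use induction. The zero subspace lies in ${}^0V_D$ and has greatest element $0$. If $E'\in\mathcal F_{D-2}$, then 1.2(b),(c) show that $C_j^{-1}(E')\subset{}^0V_D$ and that
$$\max C_j^{-1}(E')=t_j(\max E').\tag{a}$$
This proves the first assertion. The vector (a) has a peak at $j$, so it is not $0$.

*Surjectivity.* Let $x\in{}^0V_D$ be nonzero. The walk $\hat x$ begins and ends at $0$, so a position $j$ where it is highest is a peak. By induction $C_jx=\max E'$ for some $E'\in\mathcal F_{D-2}$. Then $x=\max C_j^{-1}(E')$ by (a) and 1.2(d).

*Injectivity.* Suppose that $C_i^{-1}(E')$ and $C_j^{-1}(E'')$ have the same greatest element $x$, where $i\le j$ and $E',E''\in\mathcal F_{D-2}$. By (a), $x$ has peaks at $i$ and $j$, and
$$\max E'=C_ix,\qquad \max E''=C_jx.$$
If $i=j$, then $E'=E''$ by induction.

Otherwise $j\ge i+2$, since peaks cannot be adjacent. Erasing one peak leaves the other: $C_ix$ has a peak at $j-2$, and $C_jx$ has a peak at $i$. The vector $C_{j-2}C_ix=C_iC_jx$ lies in ${}^0V_{D-4}$, so it equals $\max L$ for some $L\in\mathcal F_{D-4}$. By (a), 1.2(d) and injectivity for $D-2$,
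$$E'=C_{j-2}^{-1}(L),\qquad E''=C_i^{-1}(L).$$
Hence $C_i^{-1}(E')$ and $C_j^{-1}(E'')$ both consist of those $v\in U_i\cap U_j$ which give an element of $L$ when $v_i,v_{i+1},v_j,v_{j+1}$ are erased. So they are equal. ∎

For example, the subspace $\{0,\ e_2,\ e_1+e_3,\ e_1+e_2+e_3\}\in\mathcal F_4$ has lifts $000000$, $001000$, $010100$, $012100$. The last is the highest.

## 2. The basis indexed by $X_\Gamma$

**2.1.** Let $\Gamma$ be a finite group. The set $M(\Gamma)$ consists of the $(g,\sigma)$ with $g\in\Gamma$ and $\sigma$ an irreducible complex representation of $Z_\Gamma(g)$, taken up to conjugacy. We extend the notation $(g,\sigma)$ additively in $\sigma$.

By a *pair* $(H,K)$ we mean subgroups $H\subset K\subset\Gamma$ with $H$ normal in $K$, taken up to simultaneous conjugacy. The element attached to it in [L24, 2.4] is $\rho_{H,K}=\mathbf s_{H,K}(1,1)$. Here $\mathbf s_{H,K}$ is pull-back from $M(K/H)$ to $M(K)$ followed by induction to $M(\Gamma)$, see [L20, 3.1]. Written out, the definition is
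$$\rho_{H,K}=\sum_h\bigl(h,\ \mathrm{Ind}_{Z_K(h)}^{Z_\Gamma(h)}1\bigr),\tag{a}$$
where $h$ runs over representatives of the $K$-conjugacy classes in $H$.

**2.2.** We recall from [L24, 2.2, 2.3] the list $\mathbf A$ of groups and the sets of pairs $x_\Gamma$, $X_\Gamma$. Let $V_D^0$ and $V_D^1$ be the spans of the $e_i$ with $i$ even and with $i$ odd. For $D\ge2$ and $j\in[1,D]$ put
$$H_j=\mathbf Fe_j\cap V_D^1,\qquad K_j=U_j\cap V_D^1.$$
Besides the trivial group $S_1$, the list $\mathbf A$ contains the following groups.

(A) $\Gamma=V_D^1$ with $D\ge2$ even. Here $x_\Gamma=\{(H_j,K_j);\ j\in[1,D]\}$, and $C_j$ identifies $K_j/H_j$ with $V^1_{D-2}$.

(B) $\Gamma=V_D^1/\mathbf F\eta_D$ with $D\ge3$ odd and $\eta_D=e_1+e_3+\dots+e_D$. Here $x_\Gamma$ consists of the images of the $(H_j,K_j)$ with $j\in[1,D-1]$. The map $C_j$ identifies the quotient of the $j$-th pair with $V_{D-2}^1/\mathbf F\eta_{D-2}$.

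(C) The symmetric groups $S_2\subset S_3\subset S_4\subset S_5$, and second copies $S_2',S_3'$ of $S_2,S_3$. Put
$$S_2S_2=\langle(12),(34)\rangle,\quad \Delta_8=Z_{S_4}((12)(34)),\quad \tilde S_2=\langle(45)\rangle,\quad S_3S_2=S_3\times\tilde S_2.$$

| $\Gamma$ | $x_\Gamma$ |
|---|---|
| $S_2$ | $(S_1,S_1),\ (S_2,S_2)$ |
| $S_3$ | $(S_1,S_2),\ (S_3,S_3)$ |
| $S_2'$ | $(S_2,S_2)$ |
| $S_3'$ | $(S_2,S_2),\ (S_3,S_3)$ |
| $S_4$ | $(S_2,S_2S_2),\ (S_2S_2,\Delta_8),\ (S_3,S_3),\ (S_4,S_4)$ |
| $S_5$ | $(\tilde S_2,S_3S_2),\ (S_3,S_3S_2),\ (S_2S_2,\Delta_8),\ (S_4,S_4),\ (S_5,S_5)$ |

Each quotient in this table is regarded as one of the unprimed groups $S_1,S_2,S_3$.

For trivial $\Gamma$, the set $X_\Gamma$ consists of the only pair. Otherwise it consists of:

- the inverse images $(\tilde H,\tilde K)$ under $\Gamma''\to\Gamma''/\Gamma'$ of the pairs $(H,K)\in X_{\Gamma''/\Gamma'}$, for all $(\Gamma',\Gamma'')\in x_\Gamma$;
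- the pair $(S_1,\Gamma)$;
- when $\Gamma$ is $S_3'$, $S_4$ or $S_5$, the pairs $(S_1,K)$ such that $(K,K)$ is one of these inverse images and $K$ is not conjugate to $\Delta_8$.

Let $M(\Gamma)_0$ be the set of elements of $M(\Gamma)$ which occur in $\rho_\pi$ for some $\pi\in X_\Gamma$.

**Theorem 2.3** (Lusztig). *Let $\Gamma\in\mathbf A$.*

(i) *The elements $\rho_\pi$, $\pi\in X_\Gamma$, form a basis of $\mathbf Z[M(\Gamma)_0]$, hence of $\mathbf C[M(\Gamma)_0]$.*

(ii) *Exactly one bijection $\beta:M(\Gamma)_0\to X_\Gamma$ has the property that each $m$ has coefficient $1$ in $\rho_{\beta(m)}$.*

(iii) *The relation "$m$ occurs in $\rho_{\beta(m')}$" generates a partial order on $M(\Gamma)_0$.*

The proof is given in 2.4–2.8.

**2.4.** It suffices to enumerate $X_\Gamma$ as $\pi_1,\dots,\pi_N$ and to find distinct *leading terms* $m_1,\dots,m_N\in M(\Gamma)$ such that
$$\rho_{\pi_k}\in m_k+\sum_{l<k}\mathbf N\,m_l\qquad\text{for all }k.\tag{a}$$
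Indeed, (a) gives $M(\Gamma)_0=\{m_1,\dots,m_N\}$ and (i). The bijection $m_k\mapsto\pi_k$ is as in (ii). Any bijection $m_k\mapsto\pi_{s(k)}$ as in (ii) has $s(k)\ge k$ for all $k$, so $s$ is the identity. Finally, the relation in (iii) is reflexive and is contained in the total order of the indices.

For trivial $\Gamma$, (a) is obvious.

**2.5.** Let $\Gamma=V_D^1$ with $D$ even. Consider on $V_D$ the form
$$\langle x,y\rangle=\sum_{i=0}^D(x_iy_{i+1}+x_{i+1}y_i).$$
We have $e_j^\perp=U_j$. A vector in every $U_j$ has its even coordinates equal to $x_0$ and its odd coordinates equal to $x_{D+1}$, so the form is nondegenerate. The subspaces $V_D^0$ and $V_D^1$ are isotropic, hence dual to each other. Thus $V_D^0$ is the character group of $\Gamma$, and $M(\Gamma)=V_D^1\oplus V_D^0=V_D$.

By 2.1(a), $\rho_{H,K}$ is the formal sum of the elements of
$$E(H,K)=H\oplus(K^\perp\cap V_D^0).$$
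Among the subspaces graded by $V_D^0\oplus V_D^1$, this is the only $E$ with $E\cap V_D^1=H$ and $E^\perp\cap V_D^1=K$. We show:

(a) *If $(H,K)$ is any pair in $V_{D-2}^1$ and $(\tilde H,\tilde K)$ is its inverse image in $K_j$, then $E(\tilde H,\tilde K)=C_j^{-1}(E(H,K))$.*

The subspace $U_j$ is graded and $C_j$ preserves the grading. It also preserves the form, because on $U_j$ the terms $i=j-1$ and $i=j$ of the sum cancel. Put $E=E(H,K)$ and $\tilde E=C_j^{-1}(E)$. Then $\tilde E$ is graded and contains $e_j$. Hence $\tilde E^\perp\subset U_j$, and so $\tilde E^\perp=C_j^{-1}(E^\perp)$. Intersecting $\tilde E$ and $\tilde E^\perp$ with $V_D^1$ gives $\tilde H$ and $\tilde K$. This proves (a).

We also have $E(0,\Gamma)=0$. By induction, $(H,K)\mapsto E(H,K)$ is therefore a bijection $X_\Gamma\to\mathcal F_D$. Take $\max E(H,K)$ as the leading term of $(H,K)$, and enumerate ${}^0V_D$ compatibly with $\preceq$. Then 2.4(a) follows from Proposition 1.3. In particular $M(\Gamma)_0={}^0V_D$.

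**2.6.** Let $\Gamma=V_D^1/\mathbf F\eta_D$ with $D$ odd. Regard $V_{D-1}$ as the subspace $x_D=0$ of $V_D$. Then $V_{D-1}^1\to\Gamma$ is an isomorphism.

Let $j\le D-1$. Since $\eta_D\in K_j$, the groups $K_j$ and $K_j\cap V_{D-1}$ have the same image in $\Gamma$. Moreover $H_j$, $K_j\cap V_{D-1}$ and the restriction of $C_j$ are the objects $H_j,K_j,C_j$ defined for $D-1$. So the isomorphism identifies the recursions for $X_{V_{D-1}^1}$ and $X_\Gamma$, and 2.4(a) follows from 2.5.

**2.7.** Let $\Gamma$ be $S_n$ or $S_n'$, as in 2.2(C). We first list $X_\Gamma$. The recursion gives
$$X_{S_2}=\{(S_1,S_1),(S_1,S_2),(S_2,S_2)\},\qquad X_{S_3}=X_{S_2}\cup\{(S_1,S_3),(S_3,S_3)\}.$$
So a pair $(H,K)\in x_\Gamma$ of index at most $2$ contributes $(H,H)$, $(H,K)$, $(K,K)$. The only other pair in 2.2(C) is $(\tilde S_2,S_3S_2)$. It contributes the five pairs $(H\times\tilde S_2,K\times\tilde S_2)$ with $(H,K)\in X_{S_3}$.

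Write $S_\lambda$ for the Young subgroup of a partition $\lambda$. Up to conjugacy, $X_\Gamma$ consists of three blocks:

(I) the pairs $(S_1,S_\lambda)$ with $\lambda\vdash n$, where $\lambda=(1^n)$ is allowed only for the unprimed $S_2,S_3$;

(II) the pairs $(S_2,S_2\times S_\mu)$ with $\mu\vdash n-2$, where $S_\mu$ permutes $[3,n]$;

(III) those pairs $(H,K)$ in the table of 2.8 for which $K\subset S_n$.

Let $\sigma_\lambda$ be the irreducible representation attached to $\lambda$. Young's rule says that $\mathrm{Ind}_{S_\lambda}^{S_n}1$ is the sum of $\sigma_\lambda$ and of various $\sigma_\nu$ with $\nu$ strictly dominating $\lambda$. We take the blocks in the order (I), (II), (III), and we list partitions in decreasing lexicographic order.

In (I) we have $\rho=(1,\mathrm{Ind}_{S_\lambda}^{S_n}1)$. So 2.4(a) holds with leading term $(1,\sigma_\lambda)$.

In (II) and (III), $K$ contains a transposition, so $\mathrm{Ind}_K^{S_n}1$ does not contain the sign representation. Hence the summand $h=1$ of 2.1(a) involves only leading terms from (I).

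In (II) the one remaining summand is $(\tau,1\boxtimes\mathrm{Ind}_{S_\mu}^{S_{n-2}}1)$, where $\tau=(12)$. So 2.4(a) holds with leading term $(\tau,1\boxtimes\sigma_\mu)$. These leading terms are all the $(\tau,\sigma)$ such that $\tau$ acts trivially on $\sigma$.

In any summand of 2.1(a), $h$ acts trivially on the induced representation, since it is central in $Z_\Gamma(h)$ and lies in $Z_K(h)$. Hence in (III) the summands in which $h$ is a transposition involve only leading terms from (II).

**2.8.** It remains to compute the other summands in (III). Put $a=(12)(34)$. For $k=3,4,5,6$ let $g_k$ be an element of $S_n$ of order $k$, when one exists.

The centralizer of $a$ is $\Delta_8$. Let $\alpha$ and $\alpha'$ be its characters whose kernels are, respectively, $S_2S_2$ and the group $\Delta_8\cap A_4$. For $n=5$ the centralizer of $g_3$ is cyclic of order $6$; let $\gamma$ be its character of order $2$. In all other cases $g_k$ generates its centralizer.

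Formula 2.1(a) gives the following table, in which the leading terms are boxed.

| $(H,K)$ | summands with $h$ neither $1$ nor a transposition |
|---|---|
| $(S_3,S_3S_2)$ | $\boxed{(g_3,1)}$ |
| $(S_3,S_3)$ | $(g_3,1)+\boxed{(g_3,\gamma)}$ |
| $(S_2S_2,\Delta_8)$ | $\boxed{(a,1)}$ |
| $(S_2S_2,S_2S_2)$ | $(a,1)+\boxed{(a,\alpha)}$ |
| $(S_3S_2,S_3S_2)$ | $(g_3,1)+(a,1)+(a,\alpha)+\boxed{(g_6,1)}$ |
| $(S_4,S_4)$ | $(g_3,1)+(g_3,\gamma)+(a,1)+\boxed{(g_4,1)}$ |
| $(\Delta_8,\Delta_8)$ | $2(a,1)+(g_4,1)+\boxed{(a,\alpha')}$ |
| $(S_5,S_5)$ | $(g_3,1)+(a,1)+(g_6,1)+(g_4,1)+\boxed{(g_5,1)}$ |

For $n<5$ the terms $(g_3,\gamma)$ are omitted. The first row is then absent, and $(g_3,1)$ is the leading term of the second.

To check the table, note that $Z_K(h)=Z_\Gamma(h)$ except in the following cases, where the index is $2$:

- $h=g_3$ and $n=5$, in rows 2 and 6, which gives $1+\gamma$;
- $h=a$ in row 4 and $h=(12)(45)$ in row 5, which give $1+\alpha$;
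- $h=(13)(24)$ in row 7, which gives $1+\alpha'$.

The boxed terms are distinct, and each unboxed term is boxed in an earlier row. So 2.4(a) holds, and Theorem 2.3 is proved. ∎

For $S_2,S_3,S_2',S_3',S_4,S_5$ we have found $3,5,2,4,11,17$ leading terms. They are the labels of the families of these sizes in the exceptional types [L84, §4]. (A family with two elements is labelled by $(1,1)$ and $(\tau,1)$, as in [L24].)

## 3. Relation to precuspidal families

**3.1.** Let $W=W_n$ be of type $B_n$ or $D_n$. We use the description by symbols in [L84, 4.5, 4.6]. A symbol is a pair $(A,B)$ of finite subsets of $\mathbf N$, up to the usual shift. In type $B$ we have $|A|=|B|+1$. In type $D$ we have $|A|=|B|$ and the pair is unordered; we leave aside the symbols with $A=B$, whose families have one element. A family $c$ consists of all symbols with a given multiset of entries.

Let $z_0>\dots>z_D$ be the entries which occur once. The *word* of a symbol is $(w_0,\dots,w_D)$, where $w_i=1$ if $z_i\in A$ and $w_i=-1$ otherwise. In type $B$, $D$ is even and $c$ is the set of words with sum $1$. In type $D$, $D$ is odd and $c$ is the set of words with sum $0$, up to sign.

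The special representation has the alternating word and the label $0$. Adding $e_j$ to a label changes the signs of $w_{j-1}$ and $w_j$. Thus the label $x$ of a word, in $V_D$ or $V_D/\mathbf F\eta_D$, is given by
$$w_i=(-1)^{i+x_i+x_{i+1}}.\tag{a}$$
Numbering the $z_i$ from the other end would give the same set of labels. We show:

(b) *The set of labels of $c$ is $M(\Gamma_c)_0$.*

Let $D$ be even and $x\in V_D$. Define $w$ by (a) and put $p_i=w_0+\dots+w_{i-1}$. Since $p_i\equiv i\bmod 2$, the integers $\lfloor p_i/2\rfloor$ and $\lfloor p_{i+1}/2\rfloor$ are equal if $x_i=x_{i+1}$ and differ by $1$ otherwise. Hence
$$x_i\equiv\lfloor p_i/2\rfloor\equiv p_i(p_i-1)/2 \pmod 2.$$
It follows that the walk $\max(p_i-1,-p_i)$ is the lift of $x$. As $p_{D+1}$ is odd, $x\in{}^0V_D$ if and only if $p_{D+1}=1$.

For odd $D$, choose the sign of the word so that $w_D=-1$, that is, $x_D=0$. Then 2.6 reduces (b) to the even case.

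**3.2.** The rule for $J$-induction is as follows [L84, (4.5.4), (4.6.5)]. To induce $\Lambda\boxtimes\mathrm{sgn}$ from $W_{n-j}\times S_j$, add $1$ to the $j$ largest entries of the symbol $\Lambda$. If the $j$-th and $(j+1)$-th largest entries tie, take the sum of the two possible results.

Let $c$ be cuspidal, so that its entries are $0,1,\dots,D$. Lowering the $j$ largest entries by $1$ and taking the product with $\mathrm{sgn}$ gives a family $c_j$ of $W_{n-j}\times S_j$. The precuspidal families of [L24, 4.5] are the $c_j$ with $j\in[1,D]$ in type $B$ and $j\in[1,D-1]$ in type $D$. (For $D_4$, the family $c_1$ is replaced there by the sign representation of $A_2$, from which it is $J$-induced.)

The rule says that $J$-induction from $c_j$ inserts $(1,-1)$ or $(-1,1)$ in positions $j-1,j$ of the word and adds the two results. By 3.1(a), $w_{j-1}=-w_j$ means $x\in U_j$, and erasing these two letters means applying $C_j$. Hence:

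(a) *$J$-induction from $c_j$ sends a label $y$ to the formal sum of the two elements of $C_j^{-1}(y)$.*

By 2.5(a) and 2.6, it sends $\rho_{H,K}$ to $\rho_{\tilde H,\tilde K}$ for every pair $(H,K)$. So it is given by inverse image along the quotient map of the $j$-th pair of $x_{\Gamma_c}$. This is [L24, Theorem 4.9] for classical types.

**3.3.** In [L24, 6.3] a set $\mathfrak F_c$ of representations is defined recursively. For classical types the rules are:

1. If $J$-induction from a proper parabolic subgroup is a bijection $c'\to c$, then $\mathfrak F_c=J(\mathfrak F_{c'})$.
2. If rule 1 applies to $c\otimes\mathrm{sgn}$, then $\mathfrak F_c=\mathfrak F_{c\otimes\mathrm{sgn}}\otimes\mathrm{sgn}$.
3. If $c$ is cuspidal, then $\mathfrak F_c$ consists of the special representation and the $J(\mathfrak F_{c_j})$ with $c_j$ precuspidal.

We recover [L24, Theorem 6.5] in type $B$:

(a) *In type $B$, $\mathfrak F_c$ is the basis of Theorem 2.3.*

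Use induction on the rank, allowing $W$ to have symmetric groups as additional factors. Every irreducible representation of a symmetric group is $J$-induced from the sign representation of a Young subgroup. By transitivity, the map in rule 1 therefore acts on symbols by a succession of the operations in 3.2. It takes irreducibles to irreducibles, so no tie occurs and words are unchanged.

Tensoring with $\mathrm{sgn}$ replaces $(A,B)$ by $([0,t]\setminus(t-B),\,[0,t]\setminus(t-A))$ for large $t$. This reverses words and labels. Reversal exchanges $C_j$ with $C_{D+1-j}$, so it preserves $\mathcal F_D$.

Finally, by 3.2(a), rule 3 is the recursion defining $\mathcal F_D$. This proves (a).

**3.4.** In type $D$, rule 3 is again the recursion for $X_\Gamma$, by 3.2(a). So it produces the basis of Theorem 2.3, provided that each noncuspidal family receives, word for word, the basis of the cuspidal family with the same $D$.

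Some such proviso is needed in [L24, 6.5], because reversal does not preserve the basis in type $D$. For example, let $c$ be the cuspidal family of $D_{16}$, so that $D=7$. Rule 1 derives $c_6\otimes\mathrm{sgn}$ from the cuspidal family of $D_9$, whose set $\mathfrak F$ contains the line $\mathbf Fe_1$. Rule 2 then puts $\mathbf Fe_5$ in $\mathfrak F_{c_6}$. Rule 3 puts in $\mathfrak F_c$ the plane spanned by $e_6$ and $e_5+e_7\equiv e_1+e_3 \bmod \eta_7$. This plane is not in $\mathcal F_6$, since it has the same greatest element as the member of $\mathcal F_6$ spanned by $e_1,e_3,e_6$. Theorem 2.3 does not involve $\mathfrak F_c$ and is unaffected.
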